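\documentclass[aps,prd,nofootinbib,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exponentially convergent surrogate models for scalar-tensor gravity in
the strong field \\ and the sharp threshold of spontaneous scalarization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study static neutron stars in the scalar-tensor gravity of Damour and
Esposito-Far\`ese, with parameters $(\alpha_0,\beta_0)$. Existing reduced-order
surrogate models for these stars have an empirical accuracy of $\sim1\%$ in a
limited range of $\alpha_0$. We construct a surrogate that needs no shooting and
includes $\alpha_0=0$, and we prove that it converges exponentially. Near a
nondegenerate onset of scalarization, it gives the effective scalar coupling to a
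relative error $\mathcal E$ with $O(\ln^2|\mathcal E\alpha_0|)$ basis curves. We
prove that any model of the existing type needs at least of order
$\min(\mathcal E^{-2},|\alpha_0|^{-2/3})$ curves. For the linear response, our
error bound is explicit and holds for every equation of state (EOS). With the
same formulation we find the EOS-independent threshold for the onset of
scalarization, which is exactly $\beta_0=-3$. For $-3\le\beta_0<0$ and any causal
EOS, no star with a local scalar coupling below $1/\sqrt3$ is spontaneously
scalarized, and we bound the effective coupling in closed form. For every
$\beta_0<-3$, such scalarized equilibria exist.
\end{abstract}

\maketitle

%---------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}
%---------------------------------------------------------------------

General relativity (GR) agrees with precision experiments in the Solar
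System~\cite{Will}, with the timing of binary pulsars~\cite{FreireWex}, and with
gravitational waves from merging neutron stars (NSs)~\cite{LVC}. The last two
kinds of test are not made redundant by the first, because a theory can be close
to GR in weak fields and far from it inside a NS.

The standard example is the theory of Damour and Esposito-Far\`ese
(DEF)~\cite{DEF93,DEF96}. It has two parameters, $\alpha_0$ and $\beta_0$. The
Cassini experiment requires $|\alpha_0|<3.4\times10^{-3}$~\cite{Cassini}. If
$\beta_0$ is sufficiently negative, the effective scalar coupling $\alpha_A$ of a
NS can still be of order unity, even at $\alpha_0=0$. This is called {\it
spontaneous scalarization}.

A Bayesian comparison with data needs the mass $m_A$, the radius $R$, and
$\alpha_A$ for millions of stars~\cite{Shao17}. Each star is the solution of a
boundary value problem, which is usually found by shooting. To avoid this cost,
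Zhao, Shao, Cao, and Ma~\cite{Zhao19} built reduced-order surrogate models (ROMs)
for nine equations of state (EOSs). They used 4242 training curves per EOS,
covering $\log_{10}|\alpha_0|\in[-5.3,-2.5]$ and $\beta_0\in[-4.8,-4.0]$, and
reached an accuracy of $\sim1\%$ in $\alpha_A$ with about 150 basis curves. Guo,
Zhao, and Shao~\cite{Guo21} extended these models to 15 EOSs and to more
observables, with the same range and accuracy. Later pulsar analyses obtained
$|\alpha_A|\lesssim6\times10^{-3}$ for a finite list of
EOSs~\cite{Zhao22,Miao26}.

There are also analytic approaches. Horbatsch and Burgess~\cite{HB} observed that
the coupling $\alpha_c$ at the stellar center enters the rescaled structure
equations only through $\alpha_c^2$, and they expanded in this quantity. Yagi and
Stepniczka~\cite{YS} combined the first two orders with a Pad\'e resummation for
the Tolman~VII density profile. Related Landau expansions describe the phase
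transition~\cite{Sennett,Muniz,Cembranos}, and Anderson and Yunes~\cite{AY}
provided tables and scaling relations.

Two questions remain. First, the accuracy of all these models was assessed by
numerical comparison. To our knowledge, none has a proven error bound, and it is
not known whether the slow convergence of the ROMs for $\alpha_A$ can be avoided.
Second, the range of $\beta_0$ rests on the numerical finding that scalarization
begins near $\beta_0\simeq-4.35$~\cite{Harada97,Harada98}. This threshold is
often described as independent, or nearly independent, of the
EOS~\cite{AY,Cembranos}, but we know of no derivation of a threshold that holds
for all EOSs.

In this paper we obtain the following results.
\begin{enumerate}
\item We turn the parametrization of Ref.~\cite{HB} into a nonperturbative
surrogate. We prove that it converges exponentially, at a rate that does not
depend on $\alpha_0$ (Theorem~\ref{thm:rom}).
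\item We prove that ROMs of the type used in Refs.~\cite{Zhao19,Guo21} converge
only algebraically in the same region, until their size is of order
$|\alpha_0|^{-2/3}$ (Theorem~\ref{thm:lower}).
\item For the linear response we give an explicit error bound that depends only
on the central redshift (Proposition~\ref{prop:linear}).
\item We show that the threshold for the onset of scalarization, over all causal
EOSs and all static stars, is $\beta_0=-3$ (Theorems~\ref{thm:nogo}
and~\ref{thm:sharp}).
\end{enumerate}
All results are analytic. We have not implemented the surrogate, and we report
no timings and no new fit to data.

We proceed as follows. Section~\ref{sec:def} puts the structure equations in a
convenient form. In Sec.~\ref{sec:rom} we construct and assess the surrogate.
Section~\ref{sec:constraints} derives the EOS-independent constraints, and
Sec.~\ref{sec:conc} concludes. Two longer proofs are given in the appendices.

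%---------------------------------------------------------------------
\section{Static stars in the DEF gravity}
\label{sec:def}
%---------------------------------------------------------------------

We work in the Einstein frame with $G_*=c=1$. Matter couples to the metric
$A^2(\varphi)g^*_{\mu\nu}$, where
\begin{equation}
\ln A=\tfrac12\beta_0\varphi^2,\qquad
\alpha\equiv\frac{\dd\ln A}{\dd\varphi}=\beta_0\varphi .
\end{equation}
We take $\beta_0<0$. The values of $\alpha$ at infinity and at the center are
$\alpha_0$ and $\alpha_c$. The field equations are~\cite{DEF93}
\begin{align}
R^*_{\mu\nu}&=2\partial_\mu\varphi\,\partial_\nu\varphi
+8\pi\left(T^*_{\mu\nu}-\tfrac12T^*g^*_{\mu\nu}\right),\\
\Box_{g^*}\varphi&=-4\pi\alpha T^* .
\end{align}
The star is a perfect fluid with physical pressure $p\ge0$ and energy density
$\varepsilon(p)$. We assume that $\varepsilon$ is nondecreasing, piecewise
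continuous, and positive for $p>0$. We label the matter by its enthalpy
$h=\int_0^p\dd p'/(\varepsilon+p')$~\cite{Lindblom}, assumed finite. A {\it star}
means a static, spherical, asymptotically flat solution with a regular center and
a finite radius.

Write the metric as
\begin{equation}
\dd s_*^2=-e^{2U}\dd t^2+\dd\ell^2+r^2\dd\Omega^2,\qquad U(\infty)=0 .
\end{equation}
A dot denotes $\dd/\dd\tau\equiv r\,\dd/\dd\ell$, so the center is at
$\tau=-\infty$. Define
\begin{gather}
s=\dot r/r,\quad g=\dot U,\quad q=\dot\varphi,\quad K=s+g,\nonumber\\
a=4\pi A^4r^2,\quad x=a\varepsilon,\quad y=ap .
\end{gather}
The modified Tolman-Oppenheimer-Volkoff (TOV) equations become
\begin{subequations}\label{eq:tov}
\begin{align}
\dot g&=x+3y-Kg,\label{eq:g}\\
\dot q&=\alpha(x-3y)-Kq,\label{eq:q}\\
\dot K&=1-K^2+4y,\label{eq:K}\\
K^2&=1+2y+g^2+q^2,\label{eq:con}\\
\dot h&=-(g+\alpha q).\label{eq:h}
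\end{align}
\end{subequations}
The first two are the $R^*_{tt}$ equation and the scalar equation. The third is
the sum of the first and the $R^*_{\theta\theta}$ equation, $\dot s=1-Ks-x+y$.
The last two are the radial constraint and hydrostatic equilibrium. Equation
(\ref{eq:K}) follows from the other four by differentiating
Eq.~(\ref{eq:con}).

In terms of the local compactness $\mu=(1-s^2)/2$, these equations give
\begin{equation}\label{eq:mu}
gs=\mu+y+\tfrac12q^2,\qquad \frac{\dd(r\mu)}{\dd r}=x+\tfrac12q^2 .
\end{equation}
The first relation cannot hold at $s=0$, and the second gives $\mu\ge0$. Hence
$0<s\le1$ and $0\le\mu<1/2$. Since $K=\dd\ln(re^U)/\dd\tau$, Eqs.~(\ref{eq:g})
and (\ref{eq:q}) integrate to
\begin{subequations}\label{eq:flux}
\begin{align}
re^Ug&=\int_{-\infty}^\tau re^U(x+3y)\,\dd\tau',\\
re^Uq&=\int_{-\infty}^\tau re^U\alpha\,(x-3y)\,\dd\tau' .
\end{align}
\end{subequations}
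In particular $g>0$ and $K\ge1$.

Outside the star these integrals are constant. They equal $m_A$ and
$\alpha_Am_A$, respectively~\cite{DEF93,DEF96}. Put $K=\cosh\eta$ there. Then
Eq.~(\ref{eq:K}) reads $\dot\eta=-\sinh\eta$, and the exterior solution is
\begin{gather}
g=\frac{\sinh\eta}{\sqrt{1+\alpha_A^2}},\qquad
U=-\frac{\eta}{\sqrt{1+\alpha_A^2}},\nonumber\\
q=\alpha_Ag,\qquad \alpha=\alpha_0+\beta_0\alpha_AU .\label{eq:ext}
\end{gather}
The parameter $\eta$ decreases from its surface value to zero. A star is
spontaneously scalarized if $\alpha_0=0$ and $\alpha_A\neq0$.

%---------------------------------------------------------------------
\section{The surrogate model}
\label{sec:rom}
%---------------------------------------------------------------------

The ROMs of Refs.~\cite{Zhao19,Guo21} have the form
\begin{equation}\label{eq:oldrom}
\ln|\alpha_A|\approx\sum_{i=1}^Nc_i(\alpha_0,\beta_0)\,e_i(h_c),
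\end{equation}
where we have replaced the central density by the central enthalpy $h_c$. The
left side has a steep front at the onset of scalarization, and this front moves
with $\beta_0$. We will see that the front comes entirely from solving one scalar
equation for $\alpha_c$. We therefore approximate that equation, and solve it
only when the model is evaluated.

\subsection{Constructing the surrogate}

Following Ref.~\cite{HB}, we scale out the amplitude of the field:
\begin{equation}
\lambda=\alpha_c^2,\qquad \Phi=\alpha/\alpha_c,\qquad \Pi=q/\alpha_c .
\end{equation}
With $u=h_c-h$ as the independent variable, Eqs.~(\ref{eq:tov}) become
\begin{equation}\label{eq:ivp}
\frac{\dd}{\dd u}\begin{pmatrix}a\\ \Phi\\ g\\ \Pi\end{pmatrix}
=\frac1{a\gamma}\begin{pmatrix}a\kappa\\ \beta_0\Pi\\
a(\varepsilon+3p)-Kg\\ a\Phi(\varepsilon-3p)-K\Pi\end{pmatrix},
\end{equation}
where
\begin{gather}
a\gamma=g+\lambda\Phi\Pi,\qquad \kappa=2(K-g)+4\lambda\Phi\Pi,\nonumber\\
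K=(1+2ap+g^2+\lambda\Pi^2)^{1/2}.
\end{gather}
The integration runs from $(a,\Phi,g,\Pi)=(0,1,0,0)$ at $u=0$ to the surface at
$u=h_c$. At $\lambda=0$ the system describes a test field on a GR star.

Let the subscript $s$ denote surface values, and define
\begin{equation}
E=\Pi_s/g_s,\qquad D=\Phi_s-\beta_0EU_s .
\end{equation}
By Eq.~(\ref{eq:ext}), $U_s=-\operatorname{arcsinh}(kg_s)/k$ with
$k=\sqrt{1+\lambda E^2}$. The observables are then
\begin{gather}
\alpha_0=\alpha_cD,\qquad \alpha_A=\alpha_cE,\nonumber\\
R=\frac{\sqrt{a_s/4\pi}}{A_s},\qquad m_A=\frac{Rg_se^{U_s}}{A_s},\label{eq:out}
\end{gather}
where $A_s=\exp(\lambda\Phi_s^2/2\beta_0)$ and $R$ is the physical radius. The
four quantities $D$, $E$, $R$, and $m_A$ are functions of
$(h_c,\beta_0,\lambda)$. Computing them involves no shooting.

We call $(h_c,\beta_0,\lambda)$ {\it admissible} if it gives a star with
$\gamma>0$ from the center to the surface, both included. By Eq.~(\ref{eq:h}),
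this says that the pressure has a nondegenerate maximum at the center and a
negative gradient elsewhere. Every GR star is admissible. The scalar field is not
required to be small.

Fix an EOS, a compact interval $\mathcal H$ of central enthalpies, and a compact
rectangle $\mathcal B$ in the $(\beta_0,\lambda)$ plane. The surrogate is defined
in three steps.
\begin{enumerate}
\item For $h_c\in\mathcal H$, integrate Eq.~(\ref{eq:ivp}) at the $n\times n$
Chebyshev nodes of $\mathcal B$.
\item For $X\in\{D,E,R,m_A\}$, form the interpolant
\begin{equation}\label{eq:cheb}
X_n=\sum_{i,j=0}^{n-1}X_{ij}(h_c)\,T_i(\beta_0)\,T_j(\lambda),
\end{equation}
where $T_i$ are Chebyshev polynomials scaled to the sides of $\mathcal B$. The
$n^2$ functions $X_{ij}$ are the basis curves.
\item Given $(\alpha_0,\beta_0,h_c)$, solve the polynomial equation
\begin{equation}\label{eq:root}
\alpha_c\,D_n(h_c,\beta_0,\alpha_c^2)=\alpha_0 .
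\end{equation}
At each real root that lies in $\mathcal B$, return $\alpha_cE_n$, $R_n$, and
$(m_A)_n$.
\end{enumerate}
Different roots describe different branches of stars. At $\alpha_0=0$, the root
$\alpha_c=0$ is the GR star, and the zeros of $D_n$ describe the scalarized
stars. A region that is not rectangular can be covered by several boxes.

\subsection{Assessing the surrogate}

\begin{theorem}\label{thm:rom}
Suppose that every point of $\mathcal H\times\mathcal B$ is admissible, and that
$\varepsilon(h)$ is continuous near $\mathcal H$. It may jump at lower
enthalpies. Then there are constants $C$ and $\varrho>1$ such that, for all $n$
and $X\in\{D,E,R,m_A\}$,
\begin{equation}\label{eq:geom}
\sup_{\mathcal H\times\mathcal B}|X-X_n|\le\delta_n\equiv C\varrho^{-n}.
\end{equation}
If $\varepsilon(h)$ is analytic near $\mathcal H$, the same bound holds when
$h_c$ is also interpolated at $n$ Chebyshev nodes.
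\end{theorem}

The proof is in Appendix~\ref{app:rom}. The constants depend on the EOS and on
the box. They do not depend on $\alpha_0$, which does not occur in
Eq.~(\ref{eq:ivp}). The onset of scalarization is a zero of $D$, and the
approximation is as good there as anywhere else.

Let $\tilde\alpha_c$ be a root of Eq.~(\ref{eq:root}) in the box. The exact star
with this central coupling has an asymptotic coupling within
$\delta_n|\tilde\alpha_c|$ of $\alpha_0$. Its $\alpha_A$ is within
$\delta_n|\tilde\alpha_c|$ of the returned value, and its mass and radius are
within $\delta_n$. This holds on every branch.

To compare stars at exactly the same $\alpha_0$, we need to control the inversion.
We use the condition $\partial_\lambda D>0$, which makes the onset continuous at
fixed central pressure. This is the sign reported in Ref.~\cite{YS}. By the
symmetry $\varphi\to-\varphi$ we may take $\alpha_0\ge0$.

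\begin{proposition}\label{prop:forward}
Suppose also that $\partial_\lambda D\ge d>0$ on the box. Let $\alpha_c>0$ and
$\tilde\alpha_c>0$ be exact and surrogate roots in the box, for the same
$(\alpha_0,\beta_0,h_c)$. Then
\begin{equation}\label{eq:forward}
|\tilde\alpha_c^2-\alpha_c^2|\le\frac{\delta_n}{d},\qquad
\left|\ln\frac{\tilde\alpha_c}{\alpha_c}\right|
\le\frac{\delta_n}{3\,(d\alpha_0^2/2)^{1/3}} .
\end{equation}
\end{proposition}

\begin{proof}
The function $F=D-\alpha_0\lambda^{-1/2}$ vanishes at the exact root, and
$|F|\le\delta_n$ at the surrogate root. The first bound follows from
$\partial_\lambda F\ge d$. For the second, the inequality of arithmetic and
geometric means gives
\[
\frac{\partial F}{\partial\ln\alpha_c}\ge
2d\alpha_c^2+\frac{\alpha_0}{2\alpha_c}+\frac{\alpha_0}{2\alpha_c}
\ge3\left(\frac{d\alpha_0^2}{2}\right)^{1/3}.\qedhere
\]
\end{proof}

Uniformly in $\alpha_0\ge0$, the errors of $m_A$ and $R$ are therefore
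$O(\delta_n)$, and the absolute error of $\alpha_A$ is $O(\delta_n^{1/2})$. If $E$
does not vanish on the box, a relative error $\mathcal E$ in $\alpha_A$ is reached
with
\begin{equation}\label{eq:upper}
n^2=O\!\left(\ln^2\frac1{\mathcal E\alpha_0}\right)
\end{equation}
basis curves.

We now show that no choice of basis in Eq.~(\ref{eq:oldrom}) can match this. Call
an onset, that is, a zero of $D$ at $\lambda=0$, {\it nondegenerate} if $D$ and
$E$ are continuously differentiable near it, and if $\partial_\lambda D>0$,
$\partial_{h_c}D\ne0$, and $\partial_{\beta_0}D\neq0$ there.

\begin{theorem}\label{thm:lower}
Consider a small box around a nondegenerate onset, and the branch $\alpha_c>0$.
There is a constant $C'$ with the following property. For all $N$ and all
sufficiently small $\alpha_0>0$, any model of the form (\ref{eq:oldrom}) has a
maximum error in $\ln|\alpha_A|$, over $h_c$ and $\beta_0$, of
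\begin{equation}\label{eq:lower}
\mathcal E\ge\frac1{4\sqrt N}\left(\ln\frac1{\alpha_0N^{3/2}}-C'\right).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The bracket is at least 1 when
$N\le c\,\alpha_0^{-2/3}$, with $c=e^{-2(C'+1)/3}$. A model of this type
therefore needs
\begin{equation}\label{eq:need}
N\ge\min\left\{(4\mathcal E)^{-2},\;c\,\alpha_0^{-2/3}\right\}.
\end{equation}
Equation~(\ref{eq:upper}) replaces these powers by logarithms. The slow decay of
the projection error of $\alpha_A$ reported in Refs.~\cite{Zhao19,Guo21} is in
qualitative agreement with Eq.~(\ref{eq:lower}).

\subsection{An explicit bound for all EOSs}

For weakly charged stars the main quantity is the linear response,
$\lim_{\alpha_c\to0}\alpha_A/\alpha_0=E/D$, evaluated at $\lambda=0$. Here the
constants can be given explicitly. They depend on the GR star only through
\begin{equation}
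z\equiv-U_c=h_c-\tfrac12\ln(1-2m_A/R),
\end{equation}
the logarithm of its central redshift factor.

\begin{proposition}\label{prop:linear}
For any EOS, $D$ and $E$ at $\lambda=0$ are entire functions of $\beta_0$. Their
$k$-th Taylor coefficients are at most $z^k/k!$ in modulus. On an interval of
length $L$ with $|\beta_0|\le b$, their interpolants at $n$ Chebyshev nodes have
errors of at most
\begin{equation}\label{eq:explicit}
\delta=\frac{2e^{bz}}{n!}\left(\frac{Lz}{4}\right)^n .
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
M=re^Ug,\qquad \xi=\int_\tau^\infty\frac{\dd\tau'}{re^U},\qquad
\theta=\frac{\varepsilon-3p}{\varepsilon+3p}.
\]
The function $M$ increases from 0 to $m_A$, and $|\theta|\le1$. Exchanging the
order of integration gives $\int\xi\,\dd M=\int g\,\dd\tau=z$. From
Eq.~(\ref{eq:flux}) and $\dot\Phi=\beta_0\Pi$,
\begin{gather*}
\Phi(\tau)=1+\beta_0\int_{\tau'<\tau}[\xi(\tau')-\xi(\tau)]\,
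\theta\,\Phi\,\dd M(\tau'),\\
D=\Phi(\infty),\qquad E=\frac1{m_A}\int\theta\,\Phi\,\dd M .
\end{gather*}
The kernel lies between 0 and $\xi(\tau')$. Write $\Phi=\sum_k\beta_0^k\Phi_k$ and
$\nu(\tau)=\int_{\tau'<\tau}\xi\,\dd M\le z$. Induction gives
$|\Phi_k|\le\nu^k/k!$, which proves the bound on the coefficients. The $n$-th
derivatives of $D$ and $E$ are thus at most $z^ne^{bz}$. The monic polynomial that
vanishes at the Chebyshev nodes is bounded by $2(L/4)^n$. The remainder formula
for interpolation now gives Eq.~(\ref{eq:explicit}).
\end{proof}

\begin{table}
\caption{The bound (\ref{eq:explicit}), rounded upward, for
$\beta_0\in[-4.8,-4.0]$. It holds for every EOS, including those with first-order
phase transitions.\label{tab:bound}}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $n=8$ & $n=10$ & $n=12$\\ \hline
$z\le1$ & $1.6\times10^{-8}$ & $6.9\times10^{-12}$ & $2.1\times10^{-15}$\\
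$z\le2$ & $4.8\times10^{-4}$ & $8.6\times10^{-7}$ & $1.1\times10^{-9}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:bound} evaluates the bound on the interval for which
Refs.~\cite{Zhao19,Guo21} used 101 nodes. The row $z\le2$ covers, for example, all
stars with $h_c\le1.3$ and $m_A/R\le0.37$. When $|D|>\delta$, the error of the
response $E/D$ is at most $\delta\,(1+|E/D|)/(|D|-\delta)$. These bounds refer to
exact data at the nodes, and the error of the numerical integrator has to be
added.

%---------------------------------------------------------------------
\section{Constraints for all causal equations of state}
\label{sec:constraints}
%---------------------------------------------------------------------

In this section we determine for which $\beta_0$ the function $D$ can vanish at
small amplitude when the EOS is left free. Where it cannot, we bound $\alpha_A$.

\subsection{The setup}

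We call an EOS {\it causal} if $\varepsilon(p_2)-\varepsilon(p_1)\ge p_2-p_1$
whenever $p_2>p_1$. This implies $\varepsilon\ge p$. Density jumps are allowed.
The compactness $\mathcal C$ of a star is the value of $\mu$ at its surface. In
GR it equals $m_A/R$.

\begin{lemma}\label{lem:bounds}
Let the EOS be causal, and let $\alpha^2\le1/3$ throughout the matter. Then
everywhere
\begin{equation}\label{eq:apriori}
q^2\le\tfrac13g^2,\quad x\le3\mu,\quad K<\sqrt7,\quad g<\sqrt6 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Eq.~(\ref{eq:flux}), because $|x-3y|\le x+3y$. In the
matter it gives $|\alpha q|\le g/3$. By Eq.~(\ref{eq:h}), $h$ then decreases
outward, and
\[
\frac{\dd}{\dd\tau}\ln(A^4e^h)=3\alpha q-g\le0 .
\]
Causality gives $\dd\varepsilon\ge\dd p\ge\varepsilon\,\dd h$, so
$e^{-h}\varepsilon$ is a nondecreasing function of $h$. It follows that
$A^4\varepsilon=(A^4e^h)(e^{-h}\varepsilon)$ does not increase outward.
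Integrating the second of Eqs.~(\ref{eq:mu}) gives $x\le3\mu$. Hence
$y\le x<3/2$, and Eq.~(\ref{eq:K}) gives $\dot K<7-K^2$. Since $K=1$ at the
center, $K<\sqrt7$. Finally, Eq.~(\ref{eq:con}) gives $g<\sqrt6$.
\end{proof}

\subsection{Constraints for $\beta_0\ge-3$}

\begin{theorem}\label{thm:nogo}
Let $-3\le\beta_0<0$, and let the EOS be causal. Consider a star with
$\alpha_c\neq0$ and $\alpha^2\le1/3$ throughout the matter. Then $\varphi$ has no
zero, $\alpha_0\ne0$, and
\begin{equation}\label{eq:chi}
-1\le\frac{\alpha_A}{\alpha_0}\le
\begin{cases}
(1-0.2403\,|\beta_0|)^{-1} & \text{if }\ \mathcal C\ge0.191,\\
4.2 & \text{if }\ \mathcal C\ge0.1 .
\end{cases}
\end{equation}
The same holds for a static spherical test field on any GR star with a causal
EOS.
\end{theorem}

The proof does not expand in the scalar field. It uses a barrier in the space of
dimensionless variables, as do proofs of Buchdahl-type bounds on the
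compactness~\cite{Bondi,Andreasson,KS}. For a bound of that kind in scalar-tensor
gravity, see Ref.~\cite{Tsuchida}.

\begin{proof}
{\it Step 1: a Riccati inequality.} While $\alpha\neq0$, put $j=q/\alpha$. Then
$\dot\alpha=\beta_0j\alpha$, and Eq.~(\ref{eq:q}) gives
\begin{equation}\label{eq:j}
\frac{\dd j}{\dd\tau}=x-3y-Kj+|\beta_0|\,j^2 .
\end{equation}
The density cancels in the equation for $P=3(g-j)$. Since $|\beta_0|\le3$,
\[
\dot P\ge18y-KP-(3g-P)^2 .
\]
Equations (\ref{eq:K}) and (\ref{eq:con}) imply
\begin{equation}\label{eq:Kdot}
\dot K=2y-g^2-q^2=K^2-1-2g^2-2q^2 .
\end{equation}
Eliminating $y$, we obtain
\begin{equation}\label{eq:riccati}
\dot P\ge9\dot K+9q^2+P(6g-K-P).
\end{equation}

{\it Step 2: the barrier.} Let $\bar K=\sqrt{18/17}$, and define
\begin{equation}
v=9(K-\bar K),\qquad w=K+6g,\qquad \Theta=\frac{vw}{v+w}.
\end{equation}
The denominator satisfies $v+w\ge10-9\bar K>0.73$. At the center and at infinity,
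$K\to1$ and $g\to0$, so $\Theta\to-0.353\ldots$\,. Using
$\dot\Theta=(w^2\dot v+v^2\dot w)/(v+w)^2$, we find
\begin{align}
\mathcal R&\equiv(v+w)^2\left[\dot v+9q^2+\Theta(6g-K-\Theta)-\dot\Theta\right]
\nonumber\\
&=vw\,[2\dot v+w(6g-K)]+v^2(\dot v-\dot w-2Kw)\nonumber\\
&\quad+9q^2(v+w)^2 .
\end{align}
By Eq.~(\ref{eq:Kdot}),
\[
2\dot v+w(6g-K)=17K^2-18-36q^2,
\]
and $17K^2-18=\frac{17}9(K+\bar K)\,v$. Therefore
\begin{equation}\label{eq:squares}
\mathcal R=v^2S+9q^2(v-w)^2,
\end{equation}
where
\begin{align}
S&=\tfrac19(17\bar K-K)\,w+8\dot K-6\dot g\nonumber\\
&=\tfrac19(17\bar K-K)(s+7g)\nonumber\\
&\quad+4y+6\mu-6x-2g^2-5q^2 .
\end{align}
The second form uses Eqs.~(\ref{eq:g}), (\ref{eq:mu}), and (\ref{eq:Kdot}).

{\it Step 3: $S$ is positive.} We have $(\sqrt{306}-\sqrt7)/9>1.64$. By
Lemma~\ref{lem:bounds},
\[
S\ge1.64\,s+f(g)-12\mu,\qquad f(g)=11.48\,g-\tfrac{11}3g^2 .
\]
The function $f$ is concave, and it exceeds 6 at $g=2/3$ and at $g=\sqrt6$. For
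$g\ge2/3$ we thus have $f>6>12\mu$, and $S>0$. For $g\le2/3$,
Eq.~(\ref{eq:mu}) gives $f\ge9g\ge9\mu/s$, so that
\[
S\ge1.64\,s-\mu\,(12-9/s).
\]
This is positive if $s\le3/4$. If $s>3/4$, then $\mu<7/32$ and $12-9/s\le3$, so
$S>1.23-21/32>0$.

{\it Step 4: comparison.} Since $\mathcal R\ge0$, Eq.~(\ref{eq:riccati}) gives
\[
\frac{\dd}{\dd\tau}(P-\Theta)\ge(6g-K-P-\Theta)(P-\Theta).
\]
Near the center $P\to0$ and $\Theta<0$. Hence $P>\Theta$ for as long as
$\alpha\ne0$, that is,
\begin{equation}\label{eq:jbound}
j<g-\tfrac13\Theta .
\end{equation}
The right side is bounded. Thus $\dd\ln|\alpha|/\dd\tau=\beta_0j$ is bounded
below, and $\alpha$ never vanishes.

Suppose that $\alpha_0=0$. Then $\alpha_A\ne0$, and Eq.~(\ref{eq:ext}) gives
$j=g/|\beta_0U|\to1/|\beta_0|\ge1/3$ at infinity. The right side of
Eq.~(\ref{eq:jbound}) tends to a value below $0.12$. This is a contradiction, so
$\alpha_0\neq0$.

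{\it Step 5: the bounds on $\chi=\alpha_A/\alpha_0$.} Outside the star,
\[
j=\frac{\chi g}{1+\chi|\beta_0U|}.
\]
By Eqs.~(\ref{eq:g}) and (\ref{eq:j}), the derivative of $re^U(g+j)$ is
$re^U(2x+|\beta_0|j^2)\ge0$. This quantity starts at 0 and tends to
$m_A(1+\chi)$, so $\chi\ge-1$.

For the upper bounds we may assume $\chi>0$. Then Eq.~(\ref{eq:jbound}) gives, at
every exterior point,
\begin{equation}\label{eq:chiinv}
\frac1\chi>\frac{3g}{3g-\Theta}-|\beta_0U| .
\end{equation}
At the surface, Eq.~(\ref{eq:mu}) gives
$K\ge s+\mu/s=(1-\mathcal C)/\sqrt{1-2\mathcal C}$. Farther out, $K$ decreases to
1.

If $\mathcal C\ge0.191$, the exterior contains the point $K=\bar K$. There
$\Theta=0$ and $|U|\le\operatorname{arcsinh}(1/\sqrt{17})<0.2403$. This gives the
first upper bound.

If $\mathcal C\ge0.1$, the exterior contains the point $\eta=0.1$. Since
$\alpha_A^2\le1/3$, we have there $0.26<3g<0.301$ and $|U|\le g$. Also
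$-0.216<v<0$ and $w>1.525$, so $0<-\Theta<0.252$. With $\zeta=3g$,
Eq.~(\ref{eq:chiinv}) gives $1/\chi>\zeta/(\zeta+0.252)-\zeta$. This concave
function exceeds $0.243$ at both ends of the range of $\zeta$. Hence $\chi<4.2$.

For a test field, set $q=0$ in the background equations and put $j=\Pi/\Phi$.
Equation (\ref{eq:j}) and all later steps are unchanged.
\end{proof}

In particular, the test field $\Phi$ is positive. The substitution
$\delta\varphi=\Phi\psi$ turns the potential energy of a scalar perturbation into
a positive multiple of $\int e^U\Phi^2|\nabla\psi|^2\dd V$. For $-3\le\beta_0<0$,
no causal GR star has a tachyonic scalar mode of any multipole order.

The theorem also limits dipolar radiation, whose contribution to the orbital decay
is proportional to $(\alpha_A-\alpha_B)^2$~\cite{DEF96}. Consider NSs that satisfy
its hypotheses and have $\mathcal C\ge0.1$. With a white dwarf companion,
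$\alpha_B\simeq\alpha_0$, we get $|\alpha_A-\alpha_0|\le3.2\,|\alpha_0|$. For two
NSs, $|\alpha_A-\alpha_B|\le5.2\,|\alpha_0|$. The Cassini limit gives
$|\alpha_A|<1.5\times10^{-2}$. This number is weaker than the pulsar limit of
Ref.~\cite{Zhao22}. It needs no list of EOSs, however, and it covers phase
transitions, which that analysis left aside.

\subsection{Scalarized stars for $\beta_0<-3$}

We now show that the number 3 cannot be increased.

\begin{theorem}\label{thm:sharp}
Take a smooth causal EOS with $\varepsilon>0$ at $p=0$ and $p=\varepsilon/9$ above
some pressure. For every $\beta_0<-3$, it has stars with $\alpha_0=0$,
$\alpha_A\ne0$, and arbitrarily small $\max|\alpha|$.
\end{theorem}

\begin{proof}
Because the surface density is positive, every $h_c>0$ gives a GR star of finite
radius~\cite{RS}. In the core, where $p=\varepsilon/9$, the TOV equations read
\begin{align*}
\frac{\dd\mu}{\dd\ln r}&=x-\mu,\\
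\frac{\dd x}{\dd\ln r}&=-x\,
\frac{14(\mu-\bar\mu)+\frac{10}9(x-\bar\mu)}{1-2\mu},
\end{align*}
with $\bar\mu=9/68$. The fixed point $\mu=x=\bar\mu$ is the singular isothermal
sphere~\cite{MZ}. It is known to attract the regular solution~\cite{Chavanis,AB}.
This can be checked with the Lyapunov function (compare Ref.~\cite{BS})
\[
\mathcal L=x-\bar\mu\ln x
+14\int_{\bar\mu}^\mu\frac{\mu'-\bar\mu}{1-2\mu'}\,\dd\mu' .
\]
Its sublevel sets are compact in $\{x>0,\ \mu<1/2\}$, and
\[
\frac{\dd\mathcal L}{\dd\ln r}
=-\frac{14(\mu-\bar\mu)^2+\frac{10}9(x-\bar\mu)^2}{1-2\mu}.
\]

By scale invariance, all regular cores follow one trajectory in the $(\mu,x)$
plane. They follow it arbitrarily far as $h_c\to\infty$. For large $h_c$, the star
thus stays arbitrarily close to the fixed point for an arbitrarily long interval
of $\tau$. At the fixed point, $K=\bar K$ and $x-3y=3/34$, so the test field obeys
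\begin{equation}
\ddot\Phi+\bar K\dot\Phi+\tfrac3{34}|\beta_0|\,\Phi=0 .
\end{equation}
The discriminant is $\frac6{17}(3-|\beta_0|)<0$, and the solutions oscillate.
Hence $\Phi$ has at least two zeros when $h_c$ is large.

Consider the plane vector $(\Phi,\,re^U\Pi/m_A)$. It moves from $(1,0)$ at the
center to $(D,E)$ at infinity, and it never vanishes. Since
$\dot\Phi=\beta_0\Pi$, it crosses the line $\Phi=0$ only counterclockwise. Its
final polar angle is continuous in $h_c$, and exceeds $3\pi/2$ for large $h_c$.
For small $h_c$ the star is Newtonian and $z\to0$. The proof of
Proposition~\ref{prop:linear} then gives $|\Phi-1|\le e^{|\beta_0|z}-1<1$, so
$D>0$ and the angle is below $\pi/2$. At some intermediate $h_c$ the angle equals
$\pi$, and there $D<0$.

Fix a compact interval of $h_c$ at whose ends $D(h_c,\beta_0,0)$ has opposite
signs. By Appendix~\ref{app:rom}, for all small $\lambda>0$ the stars exist on
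this interval, and $D$ is continuous in $(h_c,\lambda)$. For each such $\lambda$,
$D$ therefore vanishes at some $h_c$. That star has $\alpha_0=0$ and
$\max|\alpha|=O(\sqrt\lambda)$. It has $\alpha_A\ne0$, since otherwise $\varphi$
would vanish outside, and hence everywhere.
\end{proof}

The stars in this proof have very dense cores when $\beta_0$ is close to $-3$. We
expect them to be radially unstable, like other highly condensed isothermal
spheres~\cite{Chavanis}. Theorem~\ref{thm:sharp} therefore does not conflict with
the value $-4.35$ found for stable stars with nuclear EOSs. It shows that this
value does not follow from equilibrium and causality alone.

%---------------------------------------------------------------------
\section{Conclusion}
\label{sec:conc}
%---------------------------------------------------------------------

We have constructed a surrogate for static stars in the DEF theory with proven
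error bounds, and we have derived constraints that hold for all causal EOSs. The
main points are these.
\begin{enumerate}
\item The surrogate needs only initial value integrations, includes $\alpha_0=0$,
and converges exponentially through the onset of scalarization. Its size grows
like the logarithm squared in Eq.~(\ref{eq:upper}). Models of the type used in
Refs.~\cite{Zhao19,Guo21} obey the power-law bound (\ref{eq:need}).
\item For the linear response, twelve nodes determine $D$ and $E$ to
$1.1\times10^{-9}$ over $\beta_0\in[-4.8,-4.0]$. This holds for any EOS and any
star with a central redshift factor below $e^2$.
\item Over all causal EOSs, scalarized stars can branch off from GR at a negative
$\beta_0$ if and only if $\beta_0<-3$. For $-3\le\beta_0<0$, Eq.~(\ref{eq:chi})
bounds $\alpha_A$ without any integration.
\end{enumerate}

Several things are left open. At nonzero amplitude we have not computed the
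constants in Theorem~\ref{thm:rom}, so the practical gain for a given EOS has to
be measured with an implementation. We have not treated the rotational quantities
included in Ref.~\cite{Guo21}. Theorem~\ref{thm:nogo} does not exclude solutions
in which $|\alpha|$ exceeds $1/\sqrt3$ somewhere in the matter. Finally, the sharp
threshold among radially stable stars is unknown. It would fix the range of
$\beta_0$ that an EOS-agnostic search for scalarization has to cover.

\appendix

%---------------------------------------------------------------------
\section{Convergence of the surrogate}
\label{app:rom}
%---------------------------------------------------------------------

We prove Theorem~\ref{thm:rom} by extending the solution of Eq.~(\ref{eq:ivp}) to
complex $(\beta_0,\lambda)$. Fix an admissible point.

{\it Near the center.} We treat the singular point by a contraction argument, in
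the spirit of Ref.~\cite{RS}. Put
\[
a=uZ,\quad\Phi=1+uW,\quad g=a\hat g,\quad\Pi=a\hat\Pi,
\]
so that $\gamma=\hat g+\lambda\Phi\hat\Pi$. For $Y=(Z,W,\hat g,\hat\Pi)$, the
system becomes
\begin{equation}
u\frac{\dd Y}{\dd u}=\mathcal F(u,Y)=
\begin{pmatrix}
\kappa/\gamma-Z\\
\beta_0\hat\Pi/\gamma-W\\
{[\varepsilon+3p-(K+\kappa)\hat g]}/(Z\gamma)\\
{[\Phi(\varepsilon-3p)-(K+\kappa)\hat\Pi]}/(Z\gamma)
\end{pmatrix}.
\end{equation}
At $u=0$ we have $K=\Phi=1$ and $\kappa=2$. A regular center corresponds to the
zero $Y_0$ of $\mathcal F(0,\cdot)$ given by
\begin{gather*}
\hat g=\tfrac13(\varepsilon_c+3p_c),\qquad
\hat\Pi=\tfrac13(\varepsilon_c-3p_c),\\
Z=2/\gamma,\qquad W=\beta_0\hat\Pi/\gamma .
\end{gather*}
Here $\gamma\neq0$ by admissibility. Near this point, $\mathcal F$ is jointly
continuous, and holomorphic in $(Y,\beta_0,\lambda)$. The Jacobian
$J=\partial_Y\mathcal F(0,Y_0)$ is triangular, with eigenvalues
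$-1,-1,-\frac32,-\frac32$. Hence
$\int_0^1\|\sigma^{-J}\|\,\dd\sigma/\sigma$ is finite, and it is locally bounded
in the parameters.

Let $\mathcal N(u,Y)=\mathcal F(u,Y)-J(Y-Y_0)$. The solutions that tend to $Y_0$
are the fixed points of
\begin{equation}
Y(u)=Y_0+\int_0^1\sigma^{-J}\,\mathcal N\big(\sigma u,Y(\sigma u)\big)
\frac{\dd\sigma}{\sigma}.
\end{equation}
Both $\mathcal N$ and $\partial_Y\mathcal N$ vanish at $(0,Y_0)$. For small $u_0$,
the right side is therefore a contraction of a small ball around $Y_0$ in
$C([0,u_0],\mathbb C^4)$. This holds uniformly for nearby real $h_c$ and complex
$(\beta_0,\lambda)$. The iterates converge uniformly, so the solution is jointly
continuous in the parameters and holomorphic in $(\beta_0,\lambda)$.

{\it Away from the center.} On the remaining interval $0\le h\le h_c-u_0$, the
real solution has $a\gamma$ bounded away from zero and $K\ge1$. In a complex tube
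around it, the right side of Eq.~(\ref{eq:ivp}) is bounded, piecewise continuous
in $h$, and holomorphic in the unknowns and in $(\beta_0,\lambda)$. By the
standard theorem on dependence on parameters, nearby solutions reach $h=0$ and
have the same continuity and holomorphy. Since $a_s>0$, $g_s>0$, and
$\beta_0\ne0$, so do $D$, $E$, $R$, and $m_A$. This also shows that all nearby
real points with $\lambda\ge0$ are admissible.

If $\varepsilon(h)$ is analytic near $\mathcal H$, the contraction works for
complex $h_c$ as well. We then integrate along a short complex segment from
$h_c-u_0$ to a fixed real enthalpy, and continue along the real axis. The four
functions are then holomorphic in $h_c$ too.

{\it Interpolation.} By compactness, the four functions are holomorphic and
bounded in a fixed complex neighborhood of $\mathcal B$, uniformly in
$h_c\in\mathcal H$. We use two classical facts~\cite{Rivlin,Trefethen}. A function
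that is holomorphic and bounded in a fixed neighborhood of an interval is
approximated by polynomials of degree below $n$ with an error
$O(\varrho_1^{-n})$, for some $\varrho_1>1$. Interpolation at $n$ Chebyshev nodes
has an operator norm $\Lambda_n=O(\ln n)$.

Let $\mathcal I_1$ and $\mathcal I_2$ be the interpolation operators in $\beta_0$
and $\lambda$. Then
\[
\|X-\mathcal I_1\mathcal I_2X\|\le\|X-\mathcal I_1X\|
+\Lambda_n\|X-\mathcal I_2X\|,
\]
which is $O(\Lambda_n^2\varrho_1^{-n})$. Equation (\ref{eq:geom}) follows for any
$\varrho\in(1,\varrho_1)$. A third variable adds one more factor of $\Lambda_n$.
\qed

%---------------------------------------------------------------------
\section{The lower bound for linear models}
\label{app:lower}
%---------------------------------------------------------------------

Moving fronts are a known obstacle to reduced bases~\cite{OR}. To prove
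Theorem~\ref{thm:lower}, we adapt that idea to the front at finite $\alpha_0$.
Below, $C$ denotes positive constants that do not depend on $\alpha_0$ or $N$.

At an onset $E\ne0$, because $D$ and $E$ cannot vanish together. Choose the box so
small that $E\neq0$ and $0<d\le\partial_\lambda D\le d'$ on it. Then shrink it in
$(h_c,\beta_0)$ until $D>0$ on the face of largest $\lambda$. For small
$\alpha_0>0$, the box contains exactly one positive root of
\begin{equation}\label{eq:cubic}
\alpha_0/\alpha_c=D=D_0+\bar d\,\alpha_c^2,\qquad d\le\bar d\le d',
\end{equation}
where $D_0=D(h_c,\beta_0,0)$.

By nondegeneracy, we can label $\beta_0$ by the enthalpy $t$ at which $D_0$
vanishes. The label runs over an interval $\mathcal T$. We have
$|D_0|\ge|h_c-t|/C$, and $D_0$ changes sign at $h_c=t$. Write
$f_t(h_c)=\ln|\alpha_A|$. We need two estimates.

First, differentiating $D=\alpha_0/\alpha_c$ gives
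\[
\partial_t\ln\alpha_c
=-\frac{\partial_tD}{2\lambda\,\partial_\lambda D+\alpha_0/\alpha_c}.
\]
By Eq.~(\ref{eq:cubic}), $|D_0|\le d'\lambda+\alpha_0/\alpha_c$, so the
denominator is at least $|D_0|/C$. It is also at least $2d\lambda$, so
$\partial_t\lambda$ and the total $t$-derivative of $\ln|E|$ are bounded. Hence
\begin{equation}\label{eq:offdiag}
|\partial_tf_t(h_c)|\le\frac C{|h_c-t|}.
\end{equation}
Second, Eq.~(\ref{eq:cubic}) gives
\begin{equation}\label{eq:diag}
\alpha_c\le\frac{\alpha_0}{D_0}\ \text{ if }D_0>0,\qquad
\alpha_c^2\ge\frac{|D_0|}{d'}\ \text{ if }D_0<0 .
\end{equation}

Divide $\mathcal T$ into $2N$ equal cells, with end points $t_0,\dots,t_{2N}$ and
midpoints $h_1,\dots,h_{2N}$. Define the $2N\times2N$ matrix
\[
\mathcal M_{ik}=f_{t_k}(h_i)-f_{t_{k-1}}(h_i).
\]
A diagonal entry compares two stars on opposite sides of the onset, each with
$|D_0|\ge1/(CN)$. By Eq.~(\ref{eq:diag}),
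\[
|\mathcal M_{ii}|\ge L_N\equiv\ln\frac1{\alpha_0N^{3/2}}-C .
\]
By Eq.~(\ref{eq:offdiag}), $|\mathcal M_{ik}|\le C/|i-k|$ for $i\ne k$. The
off-diagonal part of $\mathcal M$ thus has a Frobenius norm of at most $C\sqrt N$.

Suppose that every $f_t$ is within $\mathcal E$ of the span of $N$ curves. Then
$\mathcal M$ differs from a matrix of rank at most $N$ by at most $2\mathcal E$ in
each entry, and by at most $4N\mathcal E$ in Frobenius norm. By the Eckart-Young
theorem, the diagonal part of $\mathcal M$ is at a Frobenius distance of at least
$L_N\sqrt N$ from every such matrix. Therefore
\[
4N\mathcal E+C\sqrt N\ge L_N\sqrt N,
\]
which is Eq.~(\ref{eq:lower}). \qed

\end{document}
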